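\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\overline{\mathbb D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Capa}{\operatorname{Cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Inequalities of Markov type on large subsets]
{Inequalities of Markov type on large subsets of arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every set of finite positive measure in $\RR^d$ contains
compact subsets $K$, of almost full measure, on which all polynomials satisfy
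\[
\|\nabla P\|_K\le C\,(\deg P)^2\,\|P\|_K ,
\]
as they do on a convex body. In $\CC^d$ the same is true with the
exponent $1$. The Green function of $K$ is H\"older continuous of order
$1/2$ in the first case, and Lipschitz in the second. For sets of measure
zero we find the best exponent which can be guaranteed in terms of the
Hausdorff dimension. We also characterize, by means of Monge--Amp\`ere
measures, the Borel sets which contain a compact set with H\"older
continuous Green function.
\end{abstract}

\maketitle

\section{Introduction}

The classical inequality of A. A. Markov asserts that for every polynomial
$P$ of degree at most $n$
\begin{equation}\label{markov}
\|P'\|_{[-1,1]}\ \le\ n^2\,\|P\|_{[-1,1]} ,
\end{equation}
where $\|\cdot\|_K$ is the supremum norm on $K$. Its counterpart on the
closed unit disc $\DD$ is Bernstein's inequality
\begin{equation}\label{bernstein}
\|P'\|_{\DD}\ \le\ n\,\|P\|_{\DD} .
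\end{equation}
More generally, a nonempty compact set $K\subset\CC^d$ is called a
\emph{Markov set with exponent $m$} if, for some $C>0$,
\begin{equation}\label{M}
\|\nabla P\|_K\ \le\ C\,n^m\,\|P\|_K\qquad\text{whenever }\deg P\le n .
\end{equation}
One always has $m\ge1$, and $m\ge2$ if $K\subset\RR^d$. Convex bodies in
$\CC^d$ and in $\RR^d$ attain these values.

Inequality \eqref{M} is a basic tool in polynomial approximation and in the
extension of smooth functions, see \cite{PP} and \cite{Pl}. It follows, with
$m=1/\alpha$, from the estimate
\begin{equation}\label{HCP}
|V_K(z)-V_K(w)|\ \le\ C\,|z-w|^\alpha,\qquad z,w\in\CC^d,
\end{equation}
where $V_K$ is the Green function of $K$ with pole at infinity (see section
\ref{S:pre}). We refer to \eqref{HCP} as the \emph{H\"older continuity
property}, or HCP, with exponent $\alpha$. Very recently Bialas-Ciez and
Pierzcha{\l}a \cite{BP} have shown that, conversely, every Markov set has the
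HCP. The known sufficient conditions ask that $K$ be thick at each of its
points. This is the case for sets with polynomial cusps \cite{PP}, for the
ternary Cantor set \cite{BV}, for uniformly perfect sets \cite{Li}, and for the
capacity density conditions in \cite{CT}; see also \cite{Ng}. The extreme
exponents are more delicate. Sparse subsets of the line with $\alpha=1/2$ were
constructed by Totik and by Andrievskii, see \cite{To} and \cite{And}, and the
planar case $m=\alpha=1$ was studied in \cite{TT}.

A general compact set satisfies none of these conditions. However, a theorem of
Ancona \cite{An}, which settled a conjecture of Choquet, states that a nonpolar
compact set in the plane becomes regular for the Dirichlet problem after a
portion of arbitrarily small capacity is discarded. The Green function of what
remains is continuous, but the statement provides no modulus of continuity. In
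this paper we solve the corresponding quantitative problem, in any number of
variables: \emph{which sets contain a Markov set, and with what exponent?} We
have not found this question stated in print, and we know of no earlier answer
to it, even for subsets of the line.

Our main result, Theorem \ref{T:main}, shows that in this respect a set of
positive measure is as good as a convex body. If $E\subset[-1,1]^d$ is compact,
then one can remove from $E$ a set of normalized measure at most $\ve$ so that
on the remaining compact set $K$
\begin{equation}\label{real}
\|\partial_jP\|_K\ \le\ C\ \frac d\ve\ \log^2\Big(\frac{4ed}{\ve}\Big)\
n^2\,\|P\|_K ,\qquad j=1,\dots,d,
\end{equation}
with an absolute constant $C$. For subsets of $\DD^d$ the same holds with the
square root of the factor in \eqref{real}, and thus with $n$ in place of $n^2$.
Moreover, \eqref{HCP} holds with $\alpha=1/2$ and $\alpha=1$, respectively. No
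assumption is made on the structure of $E$. For instance, every totally
disconnected compact set of positive area contains a set with Lipschitz Green
function, on which \eqref{bernstein} holds up to a constant.

We next turn to sets of measure zero. Let $q$ be the real dimension of a
hyperplane, that is, $q=d-1$ in $\RR^d$ and $q=2d-2$ in $\CC^d$. In Theorem
\ref{T:dim} we prove that a Borel set of Hausdorff dimension $s>q$ contains
Markov sets with any exponent
\begin{equation}\label{law}
m\ >\ \frac{2}{s-q}\ .
\end{equation}
When $d=1$ and $\mathcal H^s(E)>0$ the value $m=2/s$ itself is attained
(Corollary \ref{C:plane}). The right-hand side of \eqref{law} cannot be lowered
for any $s$ (Theorem \ref{T:sharp}), and a hyperplane contains no Markov set at
all. Below the dimension $q$ the answer is no longer a matter of size. Theorem
\ref{T:char} shows that a Borel set contains a set with the HCP if and only if it
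is charged by the Monge--Amp\`ere measure of some H\"older continuous
plurisubharmonic function. In the plane this means that its Hausdorff dimension
is positive.

The proofs rest on two steps. In one variable we select a minimal compact set
among those whose measure dominates a certain function of their capacity.
Removing a small disc from such a set can lower its capacity only very little,
and this forces the Green function to grow slowly. This estimate is modelled on
the harmonic replacement argument of Alt and Caffarelli \cite{AC} for the
one-phase free boundary problem, see also \cite{CRS} for the exponent $1/2$. In
several variables we delete, again and again, the points at which the desired
estimate fails in one of $d$ directions. The procedure is analogous to the one
which defines the cores of a graph \cite{Se}. The points deleted on account of a
given direction cannot contain a good subset of any line in that direction, and
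therefore they are few. This is why no loss in the exponent occurs as $d$
increases.

\section{Preliminaries}\label{S:pre}

All polynomials have complex coefficients, and $\RR^d$ is regarded as a subset
of $\CC^d$. For a nonempty compact set $K\subset\CC^d$ the Green function, or
Siciak extremal function, is
\[
V_K(z)=\sup\Big\{\tfrac1n\log|P(z)|:\ n\ge1,\ \deg P\le n,\ \|P\|_K\le1\Big\}.
\]
It takes values in $[0,\infty]$, is lower semicontinuous, vanishes on $K$, and
increases when $K$ decreases. If $K_0\supset K_1\supset\cdots$ are nonempty
compact sets with intersection $K$, then $\|P\|_{K_k}\to\|P\|_K$ for every $P$,
and hence
\begin{equation}\label{limit}
V_K=\sup_k V_{K_k}.
\end{equation}
The properties \eqref{M} and \eqref{HCP}, with their exponents, are preserved by
invertible affine maps. The following lemma is well known. Its first part is due
to B{\l}ocki, see \cite{Si}.

\begin{lemma}\label{L:blocki}
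Let $v_1,\dots,v_d$ be a basis of $\CC^d$, let $0<\alpha\le1$, and let $K$ be a
nonempty compact set such that
\begin{equation}\label{dir}
V_K(x+\zeta v_j)\le M|\zeta|^\alpha,\qquad x\in K,\ \ \zeta\in\CC,\ \
j=1,\dots,d.
\end{equation}
Then $|V_K(z+\sum_j\zeta_jv_j)-V_K(z)|\le M\sum_j|\zeta_j|^\alpha$ for all
$z\in\CC^d$ and $\zeta_j\in\CC$, and for $\deg P\le n$ one has
\[
\|\partial_{v_j}P\|_K\le(e\alpha Mn)^{1/\alpha}\,\|P\|_K .
\]
\end{lemma}

\begin{proof}
If $\deg P\le n$ and $\|P\|_K\le1$, then by \eqref{dir} the polynomial
$e^{-nM|\zeta|^\alpha}P(\cdot+\zeta v_j)$ is bounded by $1$ on $K$. Hence
$V_K(z+\zeta v_j)\le V_K(z)+M|\zeta|^\alpha$ for all $z$, and the first assertion
follows. Cauchy's estimate on the circle $|\zeta|=r$ gives
$\|\partial_{v_j}P\|_K\le r^{-1}e^{nMr^\alpha}$, and we take
$r=(\alpha Mn)^{-1/\alpha}$.
\end{proof}

We now recall some facts from potential theory in the plane, see \cite{Ra}. We
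write $D(x,r)$ for the open disc and $\capa$ for the logarithmic capacity. If
$K\subset\CC$ is compact and $\capa K>0$, then the equilibrium measure $\mu_K$ is
a probability measure on $K$ which does not charge Borel polar sets. The
subharmonic function
\begin{equation}\label{green}
g_K(z)=\int\log|z-w|\,d\mu_K(w)-\log\capa K
\end{equation}
is nonnegative, is harmonic off $K$, and vanishes on $K$ outside a Borel polar
set. It is the upper semicontinuous regularization of $V_K$. If $K'\subset K$ is
compact and $\capa K'>0$, then $g_K\le g_{K'}$ and $\int g_K\,d\mu_{K'}=0$. Thus
by \eqref{green} and Fubini's theorem
\begin{equation}\label{drop}
\int g_{K'}\,d\mu_K=\log\frac{\capa K}{\capa K'} .
\end{equation}

We shall work with Borel measures $\nu$ on $\CC$ such that, for some
$0<\alpha\le1$,
\begin{equation}\label{growth}
\nu(D(z,r))\le r^{2\alpha},\qquad z\in\CC,\ r>0 .
\end{equation}

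\begin{lemma}\label{L:cap}
If $\nu$ satisfies \eqref{growth}, then $\capa F\ge(\nu(F)/e)^{1/(2\alpha)}$ for
every compact set $F$.
\end{lemma}

\begin{proof}
Suppose that $a=\nu(F)>0$, and let $r=a^{1/(2\alpha)}$. For every $z$,
\[
\frac1a\int_F\log\frac1{|z-w|}\,d\nu(w)\le\log\frac1r+
\frac1a\int_0^r\nu(D(z,t))\,\frac{dt}t\le\frac1{2\alpha}\log\frac ea .
\]
The same bound then holds for the energy of the probability measure
$a^{-1}\nu|_F$.
\end{proof}

Finally, for a measure $\mu$ on a Euclidean space we let
\[
I_t(\mu)=\iint|x-y|^{-t}\,d\mu(x)\,d\mu(y).
\]
By Frostman's lemma, a Borel set $E$ with $\mathcal H^s(E)>0$ carries a nonzero
measure $\mu$, with compact support in $E$, such that $\mu(B(x,r))\le r^s$ for
all balls. Such a measure has $I_t(\mu)<\infty$ for $0<t<s$, see
\cite[Chapter 8]{Ma}.

\section{Markov inequalities in one variable}\label{S:one}

We start by giving a name to the sets we are looking for.

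\begin{definition}
A nonempty compact set $A\subset\CC$ is $(\alpha,M)$-regular if
$V_A(x+\zeta)\le M|\zeta|^\alpha$ for all $x\in A$ and $\zeta\in\CC$.
\end{definition}

\begin{theorem}\label{T:one}
Let $0<\alpha\le1$, $0<\ve\le1$, and let $\nu$ satisfy \eqref{growth}. Every
compact set $E\subset\DD$ with $\nu(E)\ge\ve$ contains an $(\alpha,M)$-regular
set, where
\[
M=M(\alpha,\ve)=\frac{15}{\alpha\sqrt\ve}\,\log\frac{4e}\ve .
\]
\end{theorem}

\begin{proof}
We set
\[
\ell=\log\frac{4e}{\ve},\qquad t_0=e^{-\ell/(2\alpha)},\qquad
\lambda=\frac{\alpha\ve}{\ell},\qquad r_0=\Big(\frac\ve4\Big)^{1/(2\alpha)} ,
\]
and note that $\ell>2$. By Lemma \ref{L:cap}, a compact set $F$ with
$\nu(F)\ge\ve/4$ has $\capa F\ge t_0$. Consider the nondecreasing function
\[
\phi(t)=\frac\ve2+\lambda\log^+\frac t{t_0},
\]
and let $\mathcal A$ be the family of compact sets $F\subset E$ such that
$\nu(F)\ge\phi(\capa F)$. Since $\capa E\le1$ and $\phi(1)=\ve$, we have
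$E\in\mathcal A$. By Lindel\"of's theorem, the intersection $F$ of a chain in
$\mathcal A$ is the intersection of a decreasing sequence $F_i$ of its members.
Hence $\nu(F)=\lim\nu(F_i)\ge\phi(\capa F)$, and $F\in\mathcal A$. By Zorn's
lemma $\mathcal A$ has a minimal element $K$, and $\nu(K)\ge\ve/2$. We will show
that $g=g_K$ satisfies
\begin{equation}\label{goal}
g(z)\le M|z-x|^\alpha,\qquad x\in K,\ z\in\CC .
\end{equation}
Since $V_K\le g$, this will prove the theorem.

Fix $x\in K$ and $0<r\le r_0$, and let $K'=K\setminus D(x,r)$. By \eqref{growth}
we have $\nu(K')\ge\ve/4$, so that $\capa K\ge\capa K'\ge t_0$. By minimality,
$\nu(K')<\phi(\capa K')$. Subtracting this from $\nu(K)\ge\phi(\capa K)$ and
using \eqref{drop}, we find
\begin{equation}\label{key}
\lambda\int g_{K'}\,d\mu_K=\phi(\capa K)-\phi(\capa K')
<\nu(K\cap D(x,r))\le r^{2\alpha}.
\end{equation}
In particular $\nu(K\cap D(x,r))>0$, and by Lemma \ref{L:cap} this set is not
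polar. As $x$ and $r$ are arbitrary, the points of $K$ at which $g$ vanishes are
dense in $K$. The right-hand side of \eqref{goal} is continuous in $x$, and so it
suffices to prove \eqref{goal} when $g(x)=0$, as we now assume.

Let $h(t)$ be the mean of $g$ on the circle $|z-x|=t$. Given $0<t\le r_0/2$, we
use \eqref{key} with $r=2t$. The function $g_{K'}$ is nonnegative and harmonic in
$D(x,2t)$, and it majorizes $g$. Therefore $h(t)\le g_{K'}(x)$, while Harnack's
inequality gives $g_{K'}(x)\le3g_{K'}$ on $D(x,t)$. It follows that
\begin{equation}\label{product}
h(t)\,\mu_K(D(x,t))\le3\int g_{K'}\,d\mu_K\le\frac{12}\lambda\,t^{2\alpha}.
\end{equation}
On the other hand, since $g(x)=0$, Jensen's formula reads
\[
h(t)=\int_0^t\mu_K(D(x,s))\,\frac{ds}s .
\]
Thus $h$ is absolutely continuous, $h(0)=0$, and by \eqref{product}
\[
h(t)^2=2\int_0^th(s)\,\mu_K(D(x,s))\,\frac{ds}s\le\frac{12}{\alpha\lambda}\,
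t^{2\alpha}=\frac{12\,\ell}{\alpha^2\ve}\,t^{2\alpha},\qquad t\le\frac{r_0}2 .
\]
The function $g$ is nonnegative and subharmonic, and comparison with its Poisson
integral gives $g(z)\le3h(2|z-x|)$. For $|z-x|\le r_0/4$ we conclude that
\[
g(z)\le\frac{21\sqrt\ell}{\alpha\sqrt\ve}\,|z-x|^\alpha\le M|z-x|^\alpha .
\]

If instead $\rho=|z-x|>r_0/4$, then $\rho^\alpha\ge\sqrt\ve/8$. From
\eqref{green} and the inequality $\log(1+\rho)\le\rho^\alpha/\alpha$ we obtain
\[
g(z)\le\log(2+\rho)+\frac\ell{2\alpha}\le\frac{\ell+\rho^\alpha}\alpha
\le\frac{8\ell+1}{\alpha\sqrt\ve}\,\rho^\alpha\le M\rho^\alpha .
\]
This establishes \eqref{goal}.
\end{proof}

\begin{corollary}\label{C:plane}
Let $E\subset\CC$ be a Borel set with $\mathcal H^s(E)>0$, where $0<s\le2$. Then
$E$ contains a compact set which has the HCP with exponent $s/2$, and is a Markov
set with exponent $2/s$.
\end{corollary}

\begin{proof}
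Take the measure given by Frostman's lemma. After a dilation, and multiplication
by a constant, it is supported in $\DD$ and satisfies \eqref{growth} with
$\alpha=s/2$. We apply Theorem \ref{T:one} to its support, and then Lemma
\ref{L:blocki}.
\end{proof}

\section{Markov inequalities in several variables}\label{S:several}

The passage to higher dimension is provided by the following decomposition, which
is valid for every compact set.

\begin{lemma}\label{L:peel}
Let $E\subset\CC^d$ be compact, let $v_1,\dots,v_d$ be a basis of $\CC^d$, and let
$0<\alpha\le1$, $M>0$. There exist a compact set $K$ and Borel sets
$S_1,\dots,S_d$, with $E=K\cup S_1\cup\dots\cup S_d$, such that:
\begin{itemize}
\item[(i)] $K$ is empty or satisfies \eqref{dir};
\item[(ii)] for no $j$ and no $a\in\CC^d$ does the section
$\{\xi\in\CC: a+\xi v_j\in S_j\}$ contain an $(\alpha,M)$-regular set.
\end{itemize}
\end{lemma}

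\begin{proof}
Let $K_0=E$, and define inductively
\[
S_{j,k}=\{x\in K_k:\ V_{K_k}(x+\zeta v_j)>M|\zeta|^\alpha\text{ for some }
\zeta\in\CC\},\qquad K_{k+1}=K_k\setminus\bigcup_{j=1}^dS_{j,k},
\]
with $S_{j,k}=\emptyset$ if $K_k=\emptyset$. By lower semicontinuity $S_{j,k}$ is
relatively open in $K_k$, so all the $K_k$ are compact. We set $K=\bigcap_kK_k$
and $S_j=\bigcup_kS_{j,k}$. A point of $K$ lies in no $S_{j,k}$, and thus (i)
follows from \eqref{limit}.

Suppose that $A$ is $(\alpha,M)$-regular and that $A'=\{a+\xi v_j:\xi\in A\}$ is
contained in $S_j$. Let $k$ be the smallest index for which $A'$ meets $S_{j,k}$,
and pick $x=a+\xi v_j\in A'\cap S_{j,k}$. By the choice of $k$ we have
$A'\subset\bigcup_{i\ge k}S_{j,i}\subset K_k$. Restricting polynomials to the line
$a+\CC v_j$, we see that for every $\zeta$
\[
V_{K_k}(x+\zeta v_j)\le V_A(\xi+\zeta)\le M|\zeta|^\alpha .
\]
This contradicts $x\in S_{j,k}$, and (ii) is proved.
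\end{proof}

We can now prove our main result.

\begin{theorem}\label{T:main}
Let either $Q=[-1,1]^d$ and $\alpha=1/2$, or $Q=\DD^d$ and $\alpha=1$. Let $\mu$ be
Lebesgue measure on $Q$, normalized so that $\mu(Q)=1$. Given a compact set
$E\subset Q$ and $0<\ve<\mu(E)$, put
\[
L=\sqrt{\frac d\ve}\ \log\frac{4ed}\ve .
\]
There is a compact set $K\subset E$, with $\mu(E\setminus K)\le\ve$, such that
\[
|V_K(z)-V_K(w)|\le\frac{15L}\alpha\sum_{j=1}^d|z_j-w_j|^\alpha,\qquad
z,w\in\CC^d,
\]
and such that for every polynomial $P$ of degree at most $n$
\[
\|\partial_jP\|_K\le(41\,L\,n)^{1/\alpha}\,\|P\|_K,\qquad j=1,\dots,d .
\]
\end{theorem}

\begin{proof}
The measure $\mu$ is the product of $d$ copies of $\nu$, where $\nu$ is half the
length on $[-1,1]$, or $1/\pi$ times the area on $\DD$. In both cases $\nu$
satisfies \eqref{growth}. We apply Lemma \ref{L:peel} with the standard basis and
with $M=M(\alpha,\ve/d)=15L/\alpha$. Every section of $S_j$ in the $j$-th
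coordinate direction has $\nu$-measure at most $\ve/d$. Otherwise it would contain
a compact set of measure at least $\ve/d$, and hence, by Theorem \ref{T:one}, an
$(\alpha,M)$-regular set. By Fubini's theorem $\mu(S_j)\le\ve/d$. Therefore
$\mu(E\setminus K)\le\ve$, the set $K$ is nonempty, and Lemma \ref{L:blocki} gives
both estimates.
\end{proof}

\begin{remark}
By inner regularity and a dilation, every measurable set of finite positive
measure in $\RR^d$, or in $\CC^d$, contains Markov sets of almost full measure with
exponent $2$, respectively $1$. The power of $\ve$ in $L$ cannot be improved, as
one sees by taking $d=1$ and for $E$ an interval or a disc with $\mu(E)=2\ve$.
\end{remark}

To treat real and complex sets of measure zero together, we let $\KK$ be $\RR$ or
$\CC$, and we put
\[
\kappa=\dim_\RR\KK,\qquad q=\kappa(d-1).
\]
Fubini's theorem will be replaced by a form of the slicing argument of Marstrand
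and Mattila, see \cite[Chapter 10]{Ma}.

\begin{theorem}\label{T:dim}
Let $0<\sigma<\kappa$, and let $E\subset\KK^d$ be a Borel set with
$\dim_HE>q+\sigma$. Then $E$ contains a compact set which has the HCP with exponent
$\sigma/2$, and is a Markov set with exponent $2/\sigma$.
\end{theorem}

\begin{proof}
By Frostman's lemma and a dilation, we may assume that $E$ is a compact subset of
the unit ball which carries a probability measure $\mu$ with
$I_{q+\sigma}(\mu)<\infty$. For a unit vector $v\in\KK^d$ let $\pi_v$ be the
orthogonal projection of $\KK^d$ onto $(\KK v)^\perp$, a space of real dimension
$q$. With $\delta$ running through the numbers $1/i$, $i\ge1$, define
\[
T(v)=\liminf_{\delta\to0}\ \delta^{-q}\iint_{|\pi_v(x-y)|\le\delta}
|x-y|^{-\sigma}\,d\mu(x)\,d\mu(y).
\]
For unit vectors $u,v$ one has $|\pi_vu|=|\pi_uv|$. Hence for $y\ne0$ the set of
unit vectors $v$ with $|\pi_vy|\le\delta$ has surface measure at most
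$C(\delta/|y|)^q$. By Fatou's lemma,
$\int T(v)\,dv\le C\,I_{q+\sigma}(\mu)<\infty$. We can thus fix a basis
$v_1,\dots,v_d$ of $\KK^d$, consisting of unit vectors, and a number $T\ge1$ such
that $T(v_j)<T$ for all $j$. This is also a basis of $\CC^d$.

Let $\eta=1/(2d)$. We claim that there is $M$ such that, for each $j$, every
compact set $S\subset E$ with $\mu(S)\ge\eta$ has a section in the direction $v_j$
which contains a $(\sigma/2,M)$-regular set. To see this, partition the unit ball
of $(\KK v_j)^\perp$ into at most $C_0\delta^{-q}$ Borel sets $U$ of diameter at
most $\delta$, where $C_0=C_0(d)\ge1$. Let $\mu_U$ be the restriction of $\mu$ to
$S\cap\pi_{v_j}^{-1}(U)$, and $|\mu_U|$ its mass. For a sequence of values of
$\delta$ tending to $0$ we have
\[
\sum_UI_\sigma(\mu_U)\le T\delta^q,\qquad
\sum_U|\mu_U|^2\ge\frac{\eta^2\delta^q}{C_0},
\]
the latter by the Cauchy--Schwarz inequality. Hence one of the probability measures
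$\mu_U/|\mu_U|$ has energy at most $\Lambda=C_0T\eta^{-2}$. Passing to a weak limit,
we obtain a probability measure $\tau$ with $I_\sigma(\tau)\le\Lambda$, supported in
the intersection of $S$ with a line $a+\KK v_j$, where $a\perp v_j$. Through the
parametrization $\xi\mapsto a+\xi v_j$ we regard $\tau$ as a measure on $\DD$.

The set $F$ of those $\xi\in\operatorname{supp}\tau$ for which
$\int|\xi-\xi'|^{-\sigma}d\tau(\xi')\le2\Lambda$ is compact, and $\tau(F)\ge1/2$. A
disc of radius $r$ which meets $F$ has $\tau$-measure at most
$2\Lambda(2r)^\sigma\le8\Lambda r^\sigma$. Thus $\nu=(8\Lambda)^{-1}\tau|_F$
satisfies \eqref{growth} with $\alpha=\sigma/2$. Theorem \ref{T:one} now proves the
claim, with $M=M(\sigma/2,1/(16\Lambda))$.

We apply Lemma \ref{L:peel} with this $M$ and $\alpha=\sigma/2$. By the claim and
inner regularity, $\mu(S_j)\le\eta$ for every $j$. Hence $\mu(K)\ge1/2$, and the
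conclusion follows from Lemma \ref{L:blocki}.
\end{proof}

\section{Markov inequalities and Monge--Amp\`ere measures}\label{S:MA}

In this section we characterize the sets which contain a Markov set. Since sections
by lines are no longer of use, the deleted points will be counted by means of the
Monge--Amp\`ere energy. We refer to \cite{Kl} and \cite{GZ} for the standard facts
of pluripotential theory used below.

Let $\varrho(z)=\frac12\log(1+|z|^2)$, and let $\omega=dd^c\varrho$ be the
Fubini--Study form on $\PP^d\supset\CC^d$, with $dd^c$ normalized so that
$\int\omega^d=1$. If $W$ is plurisubharmonic (psh) on $\CC^d$ and $W-\varrho$ is
bounded above, then $W-\varrho$ extends to an $\omega$-psh function on $\PP^d$. For
a bounded $\omega$-psh function $u$ we write $\omega_u=\omega+dd^cu$ and
\[
\mathcal E(u)=\frac1{d+1}\sum_{j=0}^d\int u\,\omega_u^j\wedge\omega^{d-j}.
\]
One has $\inf u\le\mathcal E(u)\le\sup u$. If $u\le w$ are two such functions, then
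\begin{equation}\label{energy}
\mathcal E(w)-\mathcal E(u)=\frac1{d+1}\sum_{j=0}^d\int(w-u)\,\omega_u^j\wedge
\omega_w^{d-j}\ \ge\ \frac1{d+1}\int(w-u)\,\omega_u^d .
\end{equation}
The capacity $\Capa(G)$ of a Borel set $G$ is the supremum of
$\int_G\omega_\chi^d$ over all $\omega$-psh functions $0\le\chi\le1$.

We fix a H\"older continuous $\omega$-psh function $\varphi$ and let
$\mu=\omega_\varphi^d$. This measure does not charge pluripolar sets. By results of
Dinh and Nguy\^en \cite{DN}, see also \cite{DNS}, there are $C>0$ and
$0<\theta\le1$ such that for all $\omega$-psh functions $u,w$ and all Borel sets $G$
\begin{gather}
\|u-w\|_{L^1(\mu)}\le C\max\big\{\|u-w\|_{L^1(\omega^d)},\,
\|u-w\|_{L^1(\omega^d)}^\theta\big\},\label{DN1}\\
\mu(G)\le C\,\Capa(G)^2 .\label{DN2}
\end{gather}
The next lemma uses the comparison principle in the manner of Ko{\l}odziej
\cite{Ko}, see also \cite{EGZ}.

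\begin{lemma}\label{L:stab}
Let $u,w$ be $\omega$-psh, with $-1\le u\le w\le A$ and $A\ge0$. There is
$C=C(\mu,A)$ such that for all $\delta>0$
\[
\mu(\{w-u>\delta\})\le C\,\delta^{-2d-2}\,\big(\mathcal E(w)-\mathcal E(u)\big)^2 .
\]
\end{lemma}

\begin{proof}
We may assume $\delta<A+1$, since otherwise the set is empty. Let
$t=\delta/(2A+4)$, let $0\le\chi\le1$ be $\omega$-psh, and put
$f=(1-t)w+t\chi-2t-\delta/2$. Then $f$ is $\omega$-psh,
$\omega_f^d\ge t^d\omega_\chi^d$, and $w-\delta\le f\le w-\delta/2$. By the
comparison principle,
\[
t^d\int_{\{w-u>\delta\}}\omega_\chi^d\le\int_{\{u<f\}}\omega_f^d
\le\int_{\{u<f\}}\omega_u^d\le\frac2\delta\int(w-u)\,\omega_u^d .
\]
We take the supremum over $\chi$, and use \eqref{energy} and \eqref{DN2}.
\end{proof}

\begin{theorem}\label{T:MA}
Let $E$ be a compact subset of the unit ball of $\CC^d$, and let $0<\ve<\mu(E)$.
There is a compact set $K\subset E$, with $\mu(E\setminus K)\le\ve$, which has the
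HCP with exponent $\gamma=\theta/(8d+8)$.
\end{theorem}

\begin{proof}
Throughout the proof the constants $A$ and $C$ depend only on $\mu$, $E$ and $\ve$.
Let $F\subset E$ be compact, with $\mu(E\setminus F)\le\ve$, and let $W=V_F^*$ be the
upper semicontinuous regularization of $V_F$. Suppose that $P\not\equiv0$,
$\deg P\le n$ and $\|P\|_F\le1$. The function $u=\frac1n\log|P|-\varrho$ is
$\omega$-psh and nonpositive on $F$. Since $\|u-\sup u\|_{L^1(\omega^d)}$ is bounded
by a dimensional constant, \eqref{DN1} gives
\[
\mu(F)\sup u\le\int(\sup u-u)\,d\mu\le C .
\]
As $F$ lies in the unit ball, we also have $W\ge\log^+|z|$. Thus $W$ is psh and
\begin{equation}\label{bounds}
W\ge0,\qquad -1\le W-\varrho\le A .
\end{equation}
Moreover, $W=0$ on $F$ outside a pluripolar set, and so $\mu$-a.e.\ on $F$.

For $0<r\le1$ let $T_rW(z)$ be the mean of $W$ over the ball $B(z,r)$. It is psh, and
$W\le T_rW\le\varrho+A+1$. The density $f=c\,(1+|z|^2)^{-d-1}$ of $\omega^d$
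satisfies $|T_rf-f|\le Crf$, so that by \eqref{bounds}
\[
\int(T_rW-W)\,\omega^d=\int W\,(T_rf-f)\,dz\le Cr .
\]
From \eqref{DN1} we infer
\begin{equation}\label{mean}
\int(T_rW-W)\,d\mu\le Cr^\theta .
\end{equation}

For a large number $M\ge1$ we now define the compact sets $K_0=E$ and
\[
K_{k+1}=\{x\in K_k:\ V_{K_k}(x+h)\le M|h|^\gamma\text{ for all }h\in\CC^d\}.
\]
It is enough to find $M$ for which $\mu(E\setminus K_k)\le\ve$ for all $k$, because
then $K=\bigcap_kK_k$ has the required properties by \eqref{limit} and Lemma
\ref{L:blocki}. Arguing by induction, suppose that this inequality holds for
$k\le p$. The functions $W_k=V_{K_k}^*$, $0\le k\le p$, increase with $k$ and satisfy
\eqref{bounds} and \eqref{mean}.

Let $k\le p$ and $x\in K_k\setminus K_{k+1}$. There is $h\ne0$ with
$W_k(x+h)>M|h|^\gamma$. If $M$ is large in terms of $A$ and $\gamma$, then
\eqref{bounds} forces $|h|\le1/2$. Choose $r=2^{-i}$, $i\ge0$, with
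$r/4<|h|\le r/2$. Since $W_k\ge0$ and $B(x+h,r/2)\subset B(x,r)$, we have
\[
T_rW_k(x)\ge4^{-d}W_k(x+h)>2\delta_r,\qquad\text{where}\quad
\delta_r=\tfrac12\,4^{-d-1}Mr^\gamma .
\]
Hence $E\setminus K_{p+1}$ is covered by the sets
\[
G_r=\bigcup_{k\le p}\{x\in K_k:\ T_rW_k(x)>2\delta_r\},\qquad r=2^{-i},\ i\ge0 .
\]

Fix $r$, and let $N=\lceil r^{-\theta/2}\rceil$. The numbers
$\mathcal E(W_k-\varrho)$ increase with $k$ and lie in $[-1,A]$. We can therefore
split $\{0,\dots,p\}$ into at most $N$ blocks of consecutive indices, on each of
which they vary by at most $(A+1)/N$. Let $\{a,\dots,b\}$ be such a block. For
$\mu$-a.e.\ point $x$ contributed to $G_r$ by an index of this block we have
$W_a(x)=0$ and $T_rW_b(x)>2\delta_r$. Thus either $W_b(x)-W_a(x)>\delta_r$, or
$T_rW_b(x)-W_b(x)>\delta_r$. By Lemma \ref{L:stab} and \eqref{mean},
\[
\mu(G_r)\le CN\big(\delta_r^{-2d-2}N^{-2}+\delta_r^{-1}r^\theta\big)
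\le\frac CM\,r^{\theta/2-(2d+2)\gamma}=\frac CM\,r^{\theta/4}.
\]
Summing over $r$ we obtain $\mu(E\setminus K_{p+1})\le C/M$, with $C$ independent of
$p$ and $M$. For $M\ge C/\ve$ this closes the induction.
\end{proof}

Combining Theorem \ref{T:MA} with the theorem in \cite{BP}, according to which a
nonempty compact set in $\CC^d$ is a Markov set if and only if it has the HCP, we
arrive at the following characterization. The result in \cite{BP} is needed only to
pass from (i) to (ii), and is used nowhere else in this paper.

\begin{theorem}\label{T:char}
For a Borel set $E\subset\CC^d$ the following conditions are equivalent.

{\rm(i)} $E$ contains a Markov set.

{\rm(ii)} $E$ contains a compact set with the HCP.

{\rm(iii)} There are an open set $U\subset\CC^d$ and a H\"older continuous psh
function $\psi$ on $U$ such that $(dd^c\psi)^d(E\cap U)>0$.

\noindent When $d=1$ they are also equivalent to $\dim_HE>0$.
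\end{theorem}

\begin{proof}
Lemma \ref{L:blocki} shows that (ii) implies (i), and the converse is in \cite{BP}.
If $K\subset E$ has the HCP, then $V_K$ is psh and $(dd^cV_K)^d$ is a probability
measure on $K$, which gives (iii).

Assume (iii). After an affine change of variables we may suppose that
$B(0,4)\subset U$ and that $(dd^c\psi)^d$ charges a compact set
$E'\subset E\cap B(0,1)$. Choose $c>0$ and $b\in\RR$ so that
$\frac12\log2<c\psi+b<\frac12\log5$ on $B(0,3)$. Let
$\varphi=\max\{c\psi+b-\varrho,0\}$ on $B(0,3)$, and $\varphi=0$ elsewhere on
$\PP^d$. Then $\varphi$ vanishes for $|z|\ge2$, it is H\"older continuous and
$\omega$-psh, and $\omega_\varphi^d=c^d(dd^c\psi)^d$ on $B(0,1)$. Theorem \ref{T:MA}
applied to $E'$ gives (ii).

Finally, let $d=1$. By Jensen's formula, the Riesz measure of a subharmonic function
which is H\"older continuous of order $\gamma$ locally gives mass $O(r^\gamma)$ to
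discs of radius $r$. Thus (iii) implies $\dim_HE>0$, and this implies (ii) by
Corollary \ref{C:plane}.
\end{proof}

\section{Markov inequalities with sharp exponents}\label{S:sharp}

We conclude by showing that the exponents in Corollary \ref{C:plane} and in Theorems
\ref{T:main} and \ref{T:dim} cannot be improved. We keep the notation $\KK$,
$\kappa$, $q$ of section \ref{S:several}.

\begin{theorem}\label{T:sharp}
For every $0<\sigma\le\kappa$ there is a compact set $E\subset\KK^d$, with
$\mathcal H^{q+\sigma}(E)>0$, which contains no Markov set with exponent
$m<2/\sigma$. In particular, no subset of $E$ has the HCP with exponent greater than
$\sigma/2$.
\end{theorem}

\begin{proof}
Let $\beta=\sigma/\kappa$. If $\beta=1$ we put $X=[0,1]$. If $\beta<1$ we let $X$ be
the following Cantor set. Start from $[0,1]$ and $\ell_0=1$. At step $k$, divide each
of the intervals of length $\ell_{k-1}$ into $n_k$ equal parts, of length
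$\rho_k=\ell_{k-1}/n_k$, and replace each part by the concentric closed interval of
length $\ell_k=\ell_{k-1}n_k^{-1/\beta}$. We take the integers $n_k\ge2$ so large that
\begin{equation}\label{scales}
\ell_k\le\frac{\rho_k}2,\qquad
\lim_{k\to\infty}\frac{\log(1/\ell_k)}{\log(1/\rho_k)}=\frac1\beta .
\end{equation}
The natural probability measure on $X$ gives mass $\ell_k^\beta$ to each interval of
step $k$. An interval of length $r\in(\ell_k,\ell_{k-1}]$ therefore has mass at most
\[
\Big(\frac r{\rho_k}+2\Big)\ell_k^\beta=r\,\ell_{k-1}^{\beta-1}+2\ell_k^\beta
\le3r^\beta .
\]

Let $F=X$ if $\KK=\RR$, and $F=X+iX$ if $\KK=\CC$. We set $E=F\times B$, where $B$ is
the closed unit ball of $\KK^{d-1}$. The product measure on $E$ gives mass
$O(r^{q+\sigma})$ to balls of radius $r$, and hence $\mathcal H^{q+\sigma}(E)>0$.

Suppose that $K\subset E$ satisfies \eqref{M}. Using polynomials in the first
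variable, we see that so does its projection $K'\subset F$. If $\KK=\RR$, we let
$x_0=\max K'$ and $t=1+z-x_0$. If $\KK=\CC$, we let $x_0$ be a point of $K'$ farthest
from $-1$, and $t=(z+1)/(x_0+1)$. For $z\in K'$ we then have $t\in[0,1]$, respectively
$|t|\le1$, and in both cases $|1-t|\ge|z-x_0|/3$. Let $T_n$ be the Chebyshev
polynomial. Testing \eqref{M} at $x_0$ with $T_n(t)$, respectively with $t^n$, gives
$m\ge2/\kappa$. This settles the case $\beta=1$.

Let $\beta<1$. The intervals or squares of step $k$ which cover $F$ have diameter at
most $2\ell_k$, and mutual distances at least $\rho_k/2$. Consider the polynomial
\[
R(z)=\frac{1-T_p(t)}{p^2(1-t)}\quad\text{if }\KK=\RR,\qquad
R(z)=\frac{1-t^p}{p\,(1-t)}\quad\text{if }\KK=\CC .
\]
It has degree $p-1$, it satisfies $R(x_0)=1$, and on $K'$
\[
|R(z)|\le\min\Big\{1,\ \frac{6}{p^{2/\kappa}|z-x_0|}\Big\}.
\]
With $p=\lceil(24/\rho_k)^{\kappa/2}\rceil$ we get $|R|\le1/2$ at all points of $K'$
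outside the piece of step $k$ which contains $x_0$. Now let
$N=\lceil\log_2(1/\ell_k)\rceil$ and $P(z)=(z-x_0)R(z)^N$. Then $P'(x_0)=1$,
$\deg P\le pN$, and $\|P\|_{K'}\le2\ell_k$. Inequality \eqref{M} yields
\[
1\le2C\,\ell_k\,(pN)^m .
\]
Taking logarithms and using \eqref{scales}, we obtain $1/\beta\le m\kappa/2$, that is,
$m\ge2/\sigma$. The last assertion follows from Lemma \ref{L:blocki}.
\end{proof}

\begin{remark}
For $d\ge2$ and $0<\sigma<\kappa$ we do not know whether the hypothesis
$\dim_HE>q+\sigma$ in Theorem \ref{T:dim} can be weakened to
$\mathcal H^{q+\sigma}(E)>0$, as it can when $d=1$ or $\sigma=\kappa$.
\end{remark}

\end{document}
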